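\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\bb{{\boldsymbol b}}
\newcommand\bn{{\boldsymbol n}}
\newcommand\TT{{\mathcal T}}
\newcommand\EE{{\mathcal E}}
\newcommand\NN{{\mathcal N}}

\title{An order barrier for algebraic flux correction on general meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that algebraic flux correction cannot combine the local discrete
maximum principle with a positive order of convergence on general meshes,
however the correction factors are chosen. For the Poisson problem, there are
quasi-uniform triangulations and exact solutions bounded in $H^2$ such that
every flux-corrected approximation satisfying the local maximum principle has an
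error of at least $c/|\log h|$ in $H^1$ and $c/|\log h|^2$ in $L^2$.
Logarithmic lower bounds are also obtained for one fixed right-hand side and for
convection--diffusion--reaction problems.
\end{abstract}

\section{Introduction}\label{s1}

Temperatures and concentrations obey maximum principles. A discretization that
is to be used inside a larger model should respect these bounds, that is, it
should satisfy a discrete maximum principle (DMP). The usual model problem is
\begin{equation}\label{pde}
 -\varepsilon\Delta u+\bb\cdot\nabla u+c\,u=g\quad\text{in }\Omega,\qquad
 u=0\quad\text{on }\partial\Omega,
\end{equation}
with a constant $\varepsilon>0$, a divergence-free field
$\bb\in W^{1,\infty}(\Omega)^2$, a nonnegative $c\in L^\infty(\Omega)$, and
$g\in L^2(\Omega)$. In this paper, $\Omega=(0,1)^2$.

The Galerkin method may violate the DMP when its matrix has positive
off-diagonal entries. Such entries are caused by convection, by reaction, and by
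non-Delaunay edges of the mesh, see \cite{DDS05}. Algebraic flux correction
(AFC) \cite{Zal79,Kuz07} removes a part of each positive entry by artificial
diffusion on the corresponding edge. A limiter decides how large this part is.
With a suitable limiter, the local DMP holds on every simplicial mesh
\cite{BJK17,JK22,Kno23}. The subject is surveyed in \cite{BJK24,BJK25}.

Much less is known about the accuracy of these schemes. The error estimate of
\cite{BJK16}, extended to an abstract framework by John and Knobloch
\cite{JK22}, gives the order $1/2$ if convection dominates. For fixed
$\varepsilon$ and $h\to0$, it only shows that the error is bounded. Errors that
stagnate on non-Delaunay meshes were observed for the Kuzmin limiter in
\cite{BJK16} and for the MUAS method in \cite{JK22}, and such failures were
analyzed in \cite{Kno23}. They have been regarded as defects of particular
limiters. The proposed remedy is linearity preservation, i.e., the limiter should
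add no diffusion to affine functions. It led to the BJK limiter \cite{BJK17} and
to the SMUAS method \cite{Kno23}, for which optimal orders on general meshes were
reported in computations, and it still guides the design of limiters
\cite{DJ26}. Improved estimates have been proved under additional assumptions on
the mesh or on the size of the stabilization \cite{BBK17,BJKR18}. The question
behind this work is whether some limiter gives both the DMP and convergence with
the optimal order on every regular family of meshes.

The main goal of the present paper is to show that the answer is no, even if any
positive order is accepted. We construct quasi-uniform triangulations and
solutions of the Poisson problem with $\|u\|_{2,\Omega}\le1$ such that
\[
 |u-u_h|_{1,\Omega}\ge\frac{c_*}{|\log h|},\qquad
 \|u-u_h\|_{0,\Omega}\ge\frac{c_*}{|\log h|^2}
\]
for \emph{every} $u_h$ that solves the AFC equations with some correction
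factors in $[0,1]$ and satisfies the local DMP. On the same meshes, the Galerkin
errors are $O(h)$ and $O(h^2)$. Nothing is assumed about how the factors are
obtained. They may be nonlocal, discontinuous, or chosen with knowledge of $u$,
and the bounds cannot be avoided by selecting a favorable solution of the
nonlinear problem. In this sense the result is an order barrier like those of
Godunov \cite{God59} and of Goodman and LeVeque \cite{GL85}. The second goal is
to extend it to one fixed right-hand side and to problem \eqref{pde}. It follows
that, for fixed $\varepsilon$, no limiter improves the estimate of \cite{JK22} by
more than a logarithmic factor.

The proof uses a thin strip of cells in which corrections propagate. If one cell
is corrected, the next cell contains a spurious extremum unless it is corrected
as well. The strip is wound into a spiral along the level lines of the solution,
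and a small bump in the data forces the first correction. Each cell contains two
flat triangles. That such triangles impose linear constraints on nodal values is
known from the study of the maximum angle condition \cite{BA76,Osw15}. Here
their shape does not depend on $h$.

Sect.~\ref{s2} describes the class of discrete solutions. The strip is analyzed
in Sect.~\ref{s3} and embedded into triangulations of $\Omega$ in
Sect.~\ref{s4}. Sect.~\ref{s5} provides a local energy estimate. The lower bounds
for the Poisson problem are proved in Sect.~\ref{s6}. Sect.~\ref{s7} treats
convection and reaction and states what remains open.

\section{Algebraically stabilized discretizations}\label{s2}

Let $\TT_h$ be a triangulation of $\Omega$ with vertices $x_i$ and piecewise
linear nodal basis functions $\varphi_i$. Let $V_h$ be the span of the
$\varphi_i$ belonging to interior vertices, and let $i_h$ be the Lagrange
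interpolation operator. Two vertices are neighbors if they are joined by an edge.
We set
\[
 a(u,v)=\varepsilon(\nabla u,\nabla v)+(\bb\cdot\nabla u+c\,u,v),\qquad
 a_{ij}=a(\varphi_j,\varphi_i),\qquad g_i=(g,\varphi_i).
\]
A function $u_h=\sum_iu_i\varphi_i\in V_h$ is called an \emph{admissible
solution} if
\begin{equation}\label{afc}
 \sum_ja_{ij}u_j+\sum_{j\ne i}\gamma_{ij}(u_i-u_j)=g_i
 \qquad\text{at all interior vertices }x_i
\end{equation}
for some numbers $\gamma_{ij}$ with
\begin{equation}\label{gam}
 \gamma_{ij}=\gamma_{ji},\qquad 0\le\gamma_{ij}\le\max\{a_{ij},0,a_{ji}\}.
\end{equation}
An AFC scheme with correction factors $\alpha_{ij}\in[0,1]$ has
$\gamma_{ij}=(1-\alpha_{ij})\max\{a_{ij},0,a_{ji}\}$. The schemes of
\cite[Sect.~7]{JK22} and \cite{Kno23} satisfy \eqref{gam} as well.

We consider two properties of an admissible solution. The first is used for the
Poisson problem, $\varepsilon=1$, $\bb=0$, $c=0$. It is a weak form of the local
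DMP.

\medskip\noindent{\bf Property (DMP):} If $x_i$ is an interior vertex and $g=0$
on the support of $\varphi_i$, then $u_i$ is neither larger than all neighboring
values nor smaller than all of them.

\medskip\noindent The second is Assumption (A2) of \cite{JK22}, imposed only at
the solution.

\medskip\noindent{\bf Property (A2):} If $u_h$ has a strict local extremum at an
interior vertex $x_i$, then $\gamma_{ij}\ge a_{ij}$ for all neighbors $x_j$.

\medskip\noindent All solutions obtained with the BJK limiter, the MUAS method,
or the SMUAS method have Property (A2), and for the Poisson problem it implies
Property (DMP) \cite{JK22,Kno23}. The same is true of the linear scheme with the
largest $\gamma_{ij}$ allowed by \eqref{gam}, so such solutions always exist.

It suffices to prove lower bounds in $H^1$, because of the following
observation.

\begin{lemma}\label{l2}
If the solution of \eqref{pde} belongs to $H^2(\Omega)$, then every admissible
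solution satisfies
$|u-u_h|_{1,\Omega}^2\le C\|u\|_{2,\Omega}\|u-u_h\|_{0,\Omega}$, where $C$ depends
only on $\varepsilon$, $\bb$, and $c$.
\end{lemma}

\begin{proof}
Let $e=u-u_h$. By \eqref{afc},
$a(e,u_h)=\sum_{i<j}\gamma_{ij}(u_i-u_j)^2\ge0$. Hence
$\varepsilon|e|_{1,\Omega}^2\le a(e,e)\le a(e,u)
=(e,-\varepsilon\Delta u-\bb\cdot\nabla u+cu)$.
\end{proof}

Until Sect.~\ref{s7}, only the Poisson problem is considered. Then a triangle
contributes $-\frac12\cot\vartheta$ to the entry $a_{ij}$ of each of its edges,
where $\vartheta$ is the opposite angle. In particular, $a_{ij}\le0$, and hence
$\gamma_{ij}=0$, on Delaunay edges.

\section{A strip in which corrections propagate}\label{s3}

Let $L$ be large, let $\nu\ge5$ be an integer, and let
$S=[0,2L\nu]\times[-12,12]$. In this section, all constants, including those in
$O(\cdot)$, are absolute. We start from the vertices
\[
 W_m^\pm=(2Lm,\pm12),\quad 0\le m\le\nu,\qquad
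 B_m=(2Lm+48,0),\quad 1\le m\le\nu-1 .
\]
The polygonal lines $W_m^+B_mW_m^-$ cut $S$ into cells numbered $0,\dots,\nu-1$.
The two end cells are triangulated by joining $B_1$ to $W_0^\pm$ and $B_{\nu-1}$
to $W_\nu^\pm$.

For odd $m$ with $1\le m\le\nu-2$, write $P,B,Q$ for $W_m^+,B_m,W_m^-$ and
$P',B',Q'$ for $W_{m+1}^+,B_{m+1},W_{m+1}^-$. Cell $m$ receives five further
vertices,
\begin{gather*}
 A=B+(48,6),\qquad E=B+(8,8),\qquad X=B+(-2,-1),\\
 I=A+t\,(A-B')+\eta\,\bn_1,\qquad J=B+\tfrac1{32}(B-E)+\eta\,\bn_2 .
\end{gather*}
Here $t=12/L$, $\eta=L^{-5}$, and $\bn_1,\bn_2$ are the downward unit normals to
the lines $AB'$ and $BE$. Thus $I-B\to(24,6)$ and $J-B\to-(\frac14,\frac14)$ as
$L\to\infty$. The cell is divided into the following triangles, all listed
counterclockwise, see Fig.~\ref{fig}:
\begin{align*}
 \text{short:}&\quad PBE,\ PEA,\ EIA,\ JIE,\ XIJ,\ BXJ,\ QXB,\\
 \text{long:}&\quad PAP',\ AB'P',\ XB'I,\ XQ'B',\ QQ'X,\\
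 \text{flat:}&\quad IB'A,\ JEB.
\end{align*}
For even $m$, the same construction is reflected in the horizontal axis. The
triangles of the end cells count as long.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.62cm]
\coordinate[label=left:$P$] (P) at (0,3);
\coordinate[label=left:$Q$] (Q) at (0,-3);
\coordinate[label=left:$B$] (B) at (2,0);
\coordinate[label=left:$E$] (E) at (2.9,1.9);
\coordinate (J) at (2.1,-0.6);
\coordinate[label=below:$X$] (X) at (1.6,-1.4);
\coordinate[label=below:$I$] (I) at (5,0.9);
\coordinate[label=above:$A$] (A) at (6.2,1.3);
\coordinate[label=right:$P'$] (Pp) at (10,3);
\coordinate[label=right:$Q'$] (Qp) at (10,-3);
\coordinate[label=right:$B'$] (Bp) at (12,0);
\fill[gray!35] (I)--(Bp)--(A)--cycle (J)--(E)--(B)--cycle;
\draw (P)--(Pp)--(Bp)--(Qp)--(Q)--(B)--(P)--(E)--(A)--(P)
 (B)--(E)--(I)--(A)--(Pp) (A)--(Bp)--(I)--(J)--(E)
 (B)--(J)--(X)--(B) (Q)--(X)--(I) (Qp)--(X)--(Bp);
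\node at (2.5,-0.05) {$J$};
\end{tikzpicture}
\caption{A cell with odd index, not to scale. The flat triangles are shaded.}
\label{fig}
\end{figure}

The short triangles have nondegenerate limits as $L\to\infty$, so they
contribute $O(1)$ to the matrix. A long triangle contributes $-L/\delta+O(1)$ to
the entry of its shortest edge, where $\delta$ is the vertical extent of this
edge, and $O(1)$ to its other two edges. For $PA$, $B'P'$, $XI$, $Q'B'$, $QX$,
the values of $\delta$ are $6$, $12$, $7$, $12$, $11$.

For a finite element function $v$, put
\[
 \ell_I(v)=v_I-v_A-t\,(v_A-v_{B'}),\qquad
 \ell_J(v)=v_J-v_B-\tfrac1{32}(v_B-v_E).
\]
On $IB'A$, the derivative of $v$ in the direction $\bn_1$ is $\ell_I(v)/\eta$.
With $l=|A-B'|$, this gives
\begin{equation}\label{flat}
 |v|_{1,IB'A}^2=\frac{\eta}{2l}\,(v_A-v_{B'})^2+\frac{l}{2\eta}\,\ell_I(v)^2 .
\end{equation}
The same formula, with $B$, $E$, $\ell_J$ in place of $A$, $B'$, $\ell_I$, holds
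on $JEB$. Consequently, $a_{ij}\le C$ on all edges except $IB'$ and $JE$.

Let numbers $\gamma_{ij}$ satisfying \eqref{gam} be given on the interior edges
of $S$. For every vertex, including those on $\partial S$, define
\[
 R(x_i)=(\nabla v,\nabla\varphi_i)_S+\sum_j\gamma_{ij}(v_i-v_j).
\]
Furthermore, let
\[
 \mu_m=\frac{v(W_m^+)+v(W_m^-)}2,\qquad \zeta_m=\frac{v(W_m^+)-v(W_m^-)}{24},
 \qquad p_m^\pm=v(W_{m+1}^\pm)-v(W_m^\pm).
\]
For the function $v(x,y)=y$, one has $\zeta_m=1$, $p_m^\pm=0$, and
$v(B_m)=\mu_m$.

\begin{lemma}\label{strip}
If $L$ is sufficiently large, the following holds for all $\nu$. Let $D\ge1$, let
$|\zeta_m|\le D$ and $|p_m^\pm|\le D$ for all $m$, let $|R(B_1)+2L|\le D$, and let
$|R(x_i)|\le D$ at all other interior vertices.
\begin{enumerate}
\item[(a)] In cell $m$, one has $|v-\mu_m|\le CD$.
\item[(b)] Assume in addition that $|p_m^\pm|\le D/L$ for all $m$. Then, for
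$2\le m\le\nu-3$, the numbers $\pm R(W_m^\pm)/L$ have distance at most $D/100$
from the interval with end points $\frac{10}7\zeta_m$ and $\frac{20}7\zeta_m$.
\item[(c)] Assume further that $D\le3$, that $\zeta_m\ge\frac12$ for all $m$, and
that at no vertex of type $I$, $J$, or $E$ the value of $v$ lies above all
neighboring values by at least $L^{-2}$, or below all of them by at least
$L^{-2}$. Then
\begin{equation}\label{inv}
 (-1)^m\,\bigl(v(B_m)-\mu_m\bigr)\ge3\zeta_m,\qquad 1\le m\le\nu-2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a set $\NN$ of interior vertices, let $\EE_\NN(v)$ be the part of
$|v|_{1,S}^2+\sum_{i<j}\gamma_{ij}(v_i-v_j)^2$ that comes from triangles and edges
with a vertex in $\NN$. If $v'=v$ at all vertices outside $\NN$, convexity gives
\begin{equation}\label{cmp}
 \EE_\NN(v)\le\EE_\NN(v')+2\sum_{x_i\in\NN}R(x_i)\,(v_i-v_i').
\end{equation}
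Let $\Theta$ be the maximum, over all cells $m$, of $|v-\mu_m|$ at the vertices of
type $A$, $I$, $X$, $B$.

First take $\NN=\{J,E\}$ and $v'=v_B$ on $\NN$. The flat triangle and the edge
$JE$ do not contribute to $\EE_\NN(v')$, so $\EE_\NN(v')\le C(\Theta+D)^2$. The
triangles $BXJ$ and $PBE$ show that $\EE_\NN(v)$ controls $(v_J-v_B)^2$ and
$(v_E-v_B)^2$. Hence $|v_J-v_B|+|v_E-v_B|\le C(\Theta+D)$.

Next take $\NN=\{A,I,X,B',J',E'\}$, where $J',E'$ belong to cell $m+1$, and
$v'=\mu_m$ on $\NN$. At the ends of the strip, vertices that do not exist are
omitted. Again, flat triangles and their edges do not contribute to
$\EE_\NN(v')$. The long triangles that contribute have their vertices in $\NN$ or
on $\partial S$. Therefore $\EE_\NN(v')\le CLD^2+C(\Theta+D)^2$. On the other
hand, $\EE_\NN(v)$ is at least $L/C$ times the squared difference of $v$ along
each of $PA$, $QX$, $XI$, $B'P'$. Choose $m$ so that $\Theta$ is attained in
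$\NN$ up to $O(D)$. Since $|R(B_1)|\le2L+D$, inequality \eqref{cmp} yields
\[
 L\Theta^2\le C\bigl(LD^2+(\Theta+D)^2+L(\Theta+D)\bigr).
\]
For large $L$, this implies $\Theta\le CD$, which proves (a). It also gives
$\EE_\NN(v)\le CLD^2$ for every $m$, and so, by \eqref{flat},
\begin{equation}\label{ell}
 |\ell_I(v)|+|\ell_J(v)|\le CD\sqrt{L\eta}=CDL^{-2}.
\end{equation}

(b) Let $1\le m\le\nu-3$. The statements are invariant under reflection combined
with $v\mapsto-v$, so we may take $m$ odd. Subtract $\mu_m$ from $v$ and write
$\zeta=\zeta_m$. Then $v_P=-v_Q=12\zeta$, and the values at $P'$, $Q'$ differ from
these by $O(D/L)$. By \eqref{ell} and (a), $v_I=v_A+O(D/L)$. Define $\lambda$ by
\[
 L\lambda=(1+t)\,\gamma_{IB'}\,(v_I-v_{B'}).
\]
We form the three combinations
\[
 R(A)+(1+t)R(I),\qquad R(X),\qquad R(B')+R(J')+R(E')-t\,R(I).
\]
The corresponding test functions are annihilated by all the functionals $\ell_I$,
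$\ell_J$, and they are constant on every edge of type $JE$. Thus the large terms
of the flat triangles drop out, and division by $L$ gives
\begin{align*}
 \tfrac16(v_A-12\zeta)+\tfrac17(v_A-v_X)+\lambda&=O(D/L),\\
 \tfrac17(v_X-v_A)+\tfrac1{11}(v_X+12\zeta)&=O(D/L),\\
 \tfrac16v_{B'}-\lambda&=O(D/L).
\end{align*}
Up to $O(D/L)$, the solution is
\begin{equation}\label{sol}
 v_A=v_I=6\zeta-\tfrac92\lambda,\qquad v_X=-\zeta-\tfrac{11}4\lambda,\qquad
 v_{B'}=6\lambda .
\end{equation}
The number $\lambda$ is zero or has the sign of
$v_I-v_{B'}=6\zeta-\frac{21}2\lambda+O(D/L)$. Hence
\begin{equation}\label{lam}
 \lambda\ \text{ lies between }\ 0\ \text{ and }\ \tfrac47\zeta,\quad
 \text{up to }O(D/L).
\end{equation}
By \eqref{sol}, the contributions of cell $m$ to $R(P)$, $-R(Q)$, $R(P')$,
$-R(Q')$ are, up to $O(D)$,
\[
 L(\zeta+\tfrac34\lambda),\qquad L(\zeta-\tfrac14\lambda),\qquad
 L(\zeta-\tfrac12\lambda),\qquad L(\zeta+\tfrac12\lambda).
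\]
Each lies between $\frac57L\zeta$ and $\frac{10}7L\zeta$, again up to $O(D)$.
Adding the contributions of two adjacent cells proves (b).

(c) Adding $R$ over $B_1$ and the vertices $J$, $E$ of cell 1 gives
$\frac L6(v(B_1)-\mu_1)=-2L+O(1)$. Thus $v(B_1)-\mu_1=-12+O(1/L)$, and
\eqref{inv} holds for $m=1$ because $\zeta_1\le3$.

Assume \eqref{inv} for some $m\le\nu-3$. With the normalization of part (b), this
means $v_B\le-3\zeta$. By \eqref{sol} and \eqref{lam},
\[
 -\tfrac{18}7\zeta-O(1/L)\le v_X\le-\zeta+O(1/L),\qquad
 v_A,\,v_I\ge\tfrac{24}7\zeta-O(1/L).
\]
As $\zeta\ge\frac12$, we have $v_B+\frac15<v_X<0$ and $v_A,v_I,v_P>1$. We now
look at three vertices in turn.

The neighbors of $J$ are $B,E,I,X$. If $v_E>v_B+1/L$, then \eqref{ell} gives
$v_J\le v_B-L^{-2}$. So $v_J$ lies below all neighboring values by at least
$L^{-2}$, which is excluded.

The neighbors of $E$ are $B,J,I,A,P$. If $v_E<v_B-1/L$, then \eqref{ell} gives
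$v_J>v_B$. So $v_E$ lies below all neighboring values by at least $1/L$, which is
excluded too. Hence $v_E$ and $v_J$ are equal to $v_B+O(1/L)$, and both are
negative.

The neighbors of $I$ are $A,B',E,J,X$. If $v_A-v_{B'}>L^{-1/2}$, then
\eqref{ell} gives
\[
 v_I\ge v_A+12L^{-3/2}-CL^{-2}\ge v_A+L^{-2}.
\]
So $v_I$ lies above all neighboring values by at least $L^{-2}$, which is again
excluded.

It follows that $v_A-v_{B'}\le L^{-1/2}$. By \eqref{sol},
$\lambda\ge\frac47\zeta-O(L^{-1/2})$, and so
$v_{B'}\ge\frac{24}7\zeta-O(L^{-1/2})$. Since $\frac{24}7>3$,
$\mu_{m+1}=O(1/L)$, and $\zeta_{m+1}=\zeta+O(1/L)$, this is \eqref{inv} for $m+1$.
\end{proof}

From now on, $L\ge100$ is fixed so that Lemma~\ref{strip} holds, and constants
may depend on $L$.

\section{The triangulations and the data}\label{s4}

We write $U_r(z)$ for the set of points of $\Omega$ at distance less than $r$ from
$z$. Fix a disc $\mathcal D\subset\Omega$ with center $x_0$ and radius
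$4\varrho$, and a large number $\omega$, to be specified in Sect.~\ref{s6}. For a
large integer $n$, put
\[
 h=1/n,\qquad s=h/\omega,\qquad k=\lceil\log n\rceil^2 .
\]
Constants $C$ do not depend on $\omega$, $\mathcal D$, or $n$. The symbol $o(1)$
refers to $n\to\infty$ with all other parameters fixed. It is uniform with respect
to the position in the mesh and to the numbers $\gamma_{ij}$.

\paragraph{The band.}
In polar coordinates around $x_0$, let $\Gamma$ be the spiral
$r=\varrho+kh\theta/(2\pi)$, $\varrho\le r\le2\varrho$. Parametrize it by arc
length and let $\bn$ be its unit normal pointing away from $x_0$. Let $\nu$ be the
largest integer with $s(2L\nu+2\omega)\le|\Gamma|$. Then
\begin{equation}\label{nu}
 \nu\ge\frac{\varrho^2}{C\,k\,h\,s}.
\end{equation}
Consider the tensor product grid with coordinates
\[
 x\in\{-\omega,\,0,\,2L,\,\dots,\,2L\nu,\,2L\nu+\omega\},\qquad
 y\in\{\pm12,\,\pm(12+\omega)\}.
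\]
It contains the points $W_m^\pm$ and the points
$O_m^\pm=(2Lm,\pm(12+\omega))$. Its convex hull is mapped into $\mathcal D$ by
\[
 \Phi(x,y)=\Gamma\bigl(s(x+\omega)\bigr)+s\,y\,\bn\bigl(s(x+\omega)\bigr).
\]
We call the image the \emph{band}. On sets of bounded diameter, $\Phi/s$ differs
from an isometry by $o(1)$. Successive turns of the band are at least $kh/2$
apart.

\paragraph{The triangulation.}
Take the images of the grid points and the $4n$ equidistant points of
$\partial\Omega$ that include its corners. Following Chew \cite{Chew89}, add points
of $\Omega$, each at distance at least $h$ from the band and from all points chosen
before, for as long as this is possible. Form a Delaunay triangulation of the
resulting set.

In the straight grid, the closed circumdisc of a rectangle contains no further
grid point, and its radius is less than $0.8\,\omega$. Hence, for large $n$, the
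image of each rectangle appears as a union of two Delaunay triangles. We remove the
triangles belonging to the rectangles in $S$ and insert the triangulation of
Sect.~\ref{s3}, mapping its vertices by $\Phi$. The result is $\TT_h$. The inserted
part is again called the strip.

\begin{lemma}\label{mesh}
Let $\omega$ be sufficiently large. Then, for all large $n$:
\begin{enumerate}
\item[(a)] The triangles of $\TT_h$ have diameters at most $4h$ and angles at most
$\pi-1/C$. The triangulations are regular and quasi-uniform, with constants
depending only on $\omega$.
\item[(b)] Among the interior edges of $\TT_h$, only those in the interior of the
strip can have $a_{ij}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\overline\Omega$ is within distance $2h$ of one of the chosen
points. The discs whose diameters are the boundary edges contain no vertex in their
interior, so all circumcenters lie in $\overline\Omega$. Thus the Delaunay
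triangles have circumradii at most $2h$.

A triangle outside the band has an edge of length at least $h/2$. Otherwise, its
vertices would be three almost collinear points of an outer row of the grid, and
its circumradius would exceed $2h$. So the sine of its largest angle is at least
$1/8$. The triangles in the band are small perturbations of right triangles or of
the triangles of Sect.~\ref{s3}. Finally, all edges have length at least $s/C$.
This proves (a).

Edges that do not belong to the closed strip are Delaunay edges. An edge on the
boundary of the strip receives $-\omega/(4L)+o(1)$ or $-\omega/48+o(1)$ from the
outer triangle and at most $C$ from the inner one. This proves (b).
\end{proof}

\paragraph{The data.}
Fix a smooth function $u_*$, supported in $|x|<4$, with $u_*(x)=2\log|x|$ for
$\frac12\le|x|\le3$. Put $u_0(x)=\varrho\,u_*((x-x_0)/\varrho)$. Then
$|u_0|_{2,\Omega}\le C$, the function $u_0$ is harmonic near the band, and
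\[
 \phi_m:=|\nabla u_0(\Phi(2Lm,0))|\in[1,2].
\]
The angle between $\bn$ and $\nabla u_0$ is $o(1)$. Therefore
\begin{equation}\label{aff}
 s^{-1}u_0(\Phi(x,y))=\text{const}+\phi_m\,y+o(1)
\end{equation}
on sets of bounded diameter around $(2Lm,0)$.

The basis function of the vertex $\Phi(B_1)$ has a kink along the image of the edge
$W_0^+B_1$. Let $\psi$ be a multiple of a fixed smooth nonnegative bump, scaled to
a diameter proportional to $s$, centered at the midpoint of this edge, and
supported inside cell 0. We normalize it by
\begin{equation}\label{seed}
 (\nabla\psi,\nabla\varphi_{\Phi(B_1)})=-2Ls .
\end{equation}
By scaling, $\|\nabla\psi\|_{L^\infty}\le C$, $|\psi|_{1,\Omega}\le Cs$, and
$|\psi|_{2,\Omega}\le C$. Note that $B_1$ is the only vertex of cell 0 in the
interior of the strip.

\section{A local energy estimate}\label{s5}

We need to bound the effect of distant parts of the spiral with a constant that
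does not depend on $\omega$. The following estimate uses the technique of Nitsche
and Schatz \cite{NS74}. Its proof needs no inverse inequality. It relies on the
bound
\begin{equation}\label{ba}
 |v-i_hv|_{1,T}\le C\,h\,|v|_{2,T},
\end{equation}
whose constant depends only on the largest angle of $T$ \cite{BA76}.

\begin{lemma}\label{loc}
Let $e\in V_h$ satisfy $(\nabla e,\nabla v)=(F,\nabla v)+(f,v)$ for all
$v\in V_h$. Then, for every $z\in\Omega$,
\[
 \|\nabla e\|_{0,U_{4h}(z)}\le C\sum_{j\ge0}2^{-j}\,\|F\|_{0,U_{2^jh}(z)}
 +C\,h\,|\log h|^{1/2}\,\|f\|_{0,\Omega}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a vector field supported in $U_{4h}(z)$ with
$\|\xi\|_{0,\Omega}=1$. Define $y\in H_0^1(\Omega)$ by
$(\nabla y,\nabla v)=(\xi,\nabla v)$ for all $v\in H^1_0(\Omega)$, and let
$Y\in V_h$ be its Ritz projection. Then $|Y|_{1,\Omega}\le|y|_{1,\Omega}\le1$ and
\[
 (\xi,\nabla e)=(F,\nabla Y)+(f,Y).
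\]
The gradient of the Green's function of a convex planar domain is bounded by $C$
divided by the distance of its arguments \cite{Fro93}. Hence
$|y(x)|\le Ch/|x-z|$ outside $U_{8h}(z)$ and, by Young's inequality for
convolutions, $\|y\|_{0,U_{8h}(z)}\le Ch$. The Aubin--Nitsche argument and
\eqref{ba} give $\|y-Y\|_{0,\Omega}\le Ch$. Therefore
\[
 \|Y\|_{0,\Omega}\le Ch|\log h|^{1/2},\qquad
 \|Y\|_{0,U_{4r}(z)\setminus U_{r/2}(z)}\le Ch\quad\text{for }r\ge32h .
\]
Let $\chi$ be a cut-off function for $U_{4r}(z)\setminus U_{r/2}(z)$ that equals
one on $U_{2r}(z)\setminus U_r(z)$, with derivatives of order $j\le2$ bounded by
$Cr^{-j}$. The function $i_h(\chi^2Y)$ vanishes on the support of $\xi$, so
\[
 \|\chi\nabla Y\|_{0,\Omega}^2
 =\bigl(\nabla Y,\nabla(\chi^2Y-i_h(\chi^2Y))\bigr)-2(\chi\nabla Y,Y\nabla\chi).
\]
As $Y$ is affine on each triangle,
$|\chi^2Y|_{2,T}\le Cr^{-2}\|Y\|_{0,T\cap\operatorname{supp}\chi}
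+Cr^{-1}\|\chi\nabla Y\|_{0,T}$. Using \eqref{ba}, we obtain
\[
 \|\chi\nabla Y\|_{0,\Omega}^2\le C\,\frac hr\,
 \Bigl(\frac hr+\|\chi\nabla Y\|_{0,\Omega}\Bigr),
\]
that is, $\|\chi\nabla Y\|_{0,\Omega}\le Ch/r$. Now split $(F,\nabla Y)$ into the
contributions of $U_{32h}(z)$ and of the dyadic annuli, and take the supremum over
$\xi$.
\end{proof}

\section{Lower error bounds for the Poisson problem}\label{s6}

\begin{proposition}\label{main}
There are absolute constants $\omega$ and $c_*>0$ with the following property. For
every disc $\mathcal D$ and every $K>0$, there is $n_0$ such that, if $n\ge n_0$,
\[
 u\in H^2(\Omega)\cap H^1_0(\Omega),\qquad |u|_{2,\Omega}\le K,\qquad
 u=u_0+\psi\ \text{ in }\mathcal D,
\]
and $g=-\Delta u$, then every admissible solution on $\TT_h$ with Property (DMP)
satisfies
\[
 |u-u_h|_{1,\Omega}\ge\frac{c_*\,\varrho}{\log n}.
\]
\end{proposition}

\begin{proof}
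Let $\tilde u=u-\psi$ and $e=u_h-i_h\tilde u$. On the vertices of the straight band,
define $v=s^{-1}u_h\circ\Phi$ and $w=s^{-1}e\circ\Phi$. We use the notation of
Sect.~\ref{s3} for $v$ and set
\[
 D=\max_m\,\{1,\,|\zeta_m|,\,|p_m^+|,\,|p_m^-|\}.
\]
Steps 1--4 show that $v$ satisfies the hypotheses of Lemma~\ref{strip}(c) on $D$,
$\zeta_m$, and $p_m^\pm$, whatever the numbers $\gamma_{ij}$ are.

\emph{Step 1: values in the strip.}
The matrix entries in the band differ from those of the straight configuration by
$o(1)$. We cut off each $\gamma_{ij}$ at the bound \eqref{gam} for the straight
strip, which changes it by $o(1)$, and define $R$ with these numbers. Let $\Delta_v$
be the largest difference of $v$ along an edge of the strip. By \eqref{afc} and
\eqref{seed}, the numbers $|R(B_1)+2L|$ and $|R(x_i)|$, for the other interior
vertices, are at most $o(1)\Delta_v$. Lemma~\ref{strip}(a), applied with the larger
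of $D$ and this bound, gives $\Delta_v\le C\max\{D,o(1)\Delta_v\}$. So, for large
$n$, one has $\Delta_v\le CD$, and the basic hypotheses of Lemma~\ref{strip} hold
with $D$ itself.

\emph{Step 2: local energy.}
By Lemma~\ref{mesh}(b) and Step 1, the artificial diffusion term tested with
$v_h\in V_h$ can be written as $(F_\gamma,\nabla v_h)$, where $F_\gamma$ is
piecewise constant, is supported in the strip, and satisfies $|F_\gamma|\le CD$.
Thus $e$ satisfies the equation of Lemma~\ref{loc} with $f=0$ and
\[
 F=\nabla(\tilde u-i_h\tilde u)+\nabla\psi-F_\gamma .
\]
Let $z$ belong to the band and let $r\ge h$. Since $\tilde u=u_0$ in $\mathcal D$,
the norm of the first term on $U_r(z)$ is at most $C(K+1)hr/\varrho$ by \eqref{ba}.
Its contribution to the sum in Lemma~\ref{loc} is therefore $o(h)$. The second term
contributes at most $Cs$. The part of the strip in $U_r(z)$ has area at most
$Cs(r+r^2/(kh))$. Only $O(\log n)$ of the sets $U_{2^jh}(z)$ differ from $\Omega$,
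so the third term contributes at most
\[
 CD\sqrt{sh}\,\Bigl(1+\frac{\log n}{\sqrt k}\Bigr)\le CD\sqrt{sh}.
\]
Altogether,
\begin{equation}\label{en}
 \|\nabla e\|_{0,U_{4h}(z)}\le CD\,s\,\sqrt\omega .
\end{equation}

\emph{Step 3: differences along the strip.}
On a rectangle of width $2L$ and height $\omega$, split by either diagonal, the
Dirichlet integral gives the weight $\omega/(4L)$ to each horizontal edge and
$L/\omega$ to each vertical edge. Apply \eqref{en} to $\lfloor\omega/(2L)\rfloor$
consecutive rectangles on one side of the strip. It shows that the squares of the
horizontal differences of $w$ have sum at most $CD^2$, and that at least one
vertical difference is at most $CD\sqrt\omega$. By the Cauchy--Schwarz inequality,
the oscillation of $w$ along each of the two rows is at most $CD\sqrt\omega$.
Together with \eqref{aff}, this gives
\begin{equation}\label{win}
 \sum_m|p_m^\pm|^2\le CD^2,\qquad
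 |w(O_m^\pm)-w(W_m^\pm)|\le CD\sqrt\omega ,
\end{equation}
where the sum runs over any $\lfloor\omega/(2L)\rfloor$ consecutive indices and the
second bound holds for all $m$.

For $2\le m\le\nu-1$, equation \eqref{afc} at $W_m^\pm$ reads
\[
 R(W_m^\pm)-\frac{\omega}{4L}\,(p_m^\pm-p_{m-1}^\pm)
 +\frac{2L}{\omega}\bigl(v(W_m^\pm)-v(O_m^\pm)\bigr)=o(1)\,D .
\]
By \eqref{aff} and \eqref{win}, it follows that
\begin{equation}\label{wall}
 \frac{\omega}{4L}\,(p_m^\pm-p_{m-1}^\pm)
 =R(W_m^\pm)\mp2L\phi_m+O(D\omega^{-1/2}).
\end{equation}
For $m=1$, there is an additional term $O(1)$ caused by $\psi$. Since
$|R(W_m^\pm)|\le CD$ by Step 1, we get $|p_m^\pm-p_{m-1}^\pm|\le CD/\omega$.

Suppose that $|p_m^\pm|=\kappa D$ for some $m$. Then $\kappa\le1$, and
$|p_{m'}^\pm|\ge\kappa D/2$ for at least $\kappa\omega/C$ consecutive indices $m'$.
By \eqref{win}, $\kappa^3\omega\le C$. Hence
\begin{equation}\label{hor}
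 |p_m^\pm|\le CD\,\omega^{-1/3}\qquad\text{for all }m.
\end{equation}

\emph{Step 4: differences across the strip.}
We begin at the ends. Affine functions satisfy the Galerkin equations, so by
\eqref{aff} we may write equation \eqref{afc} at $W_0^+$ for $w$, with an error
$O(D)$. The edge $W_0^+W_0^-$ has weight $\omega/48+O(1)$. The edge $W_0^+W_1^+$ has
weight $O(\omega)$, and the difference along it is bounded by \eqref{hor}. The two
other grid edges at $W_0^+$ have weights $O(1)$. They are sides of a square of size
$\omega$, so the differences along them are $O(D\sqrt\omega)$ by \eqref{en}. All
remaining terms are $O(D)$. Consequently,
$|\zeta_0-\phi_0|\le CD\omega^{-1/3}$, and the same holds for $\zeta_\nu$.

We now fix $\omega$ so large that Lemma~\ref{mesh} applies, that \eqref{hor} gives
$|p_m^\pm|\le D/L$, that the remainder in \eqref{wall} is at most $D/200$, and that
\begin{equation}\label{ends}
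 |\zeta_m-\phi_m|\le D/50\qquad\text{for }m\le1\text{ and for }m\ge\nu-2 .
\end{equation}
Subtracting the two equations \eqref{wall} gives, for $2\le m\le\nu-3$,
\[
 \Bigl|\frac{6\omega}{L^2}\,(\zeta_{m+1}-2\zeta_m+\zeta_{m-1})
 -\frac{R(W_m^+)-R(W_m^-)}{L}+4\phi_m\Bigr|\le\frac D{100}.
\]
By Lemma~\ref{strip}(b), the middle quotient is within $D/50$ of the interval with
end points $\frac{20}7\zeta_m$ and $\frac{40}7\zeta_m$. If $\zeta_m$ attains its
maximum at such an index, the second difference is nonpositive, and so
$\zeta_m\le\frac75\phi_m+D/50$. At a minimum, one finds in the same way that
$\zeta_m\ge\frac7{10}\phi_m-D/50$. With \eqref{ends} and $1\le\phi_m\le2$, we
conclude that
\[
 0.7-D/50\le\zeta_m\le2.8+D/50\qquad\text{for all }m.
\]
As $|p_m^\pm|\le D/L$, the definition of $D$ now gives $D\le3$. Hence
$\zeta_m\ge\frac12$.

\emph{Step 5: the lower bound.}
The right-hand side $g$ vanishes on all triangles that contain a vertex of type $I$,
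$J$, or $E$. By Property (DMP), $v$ has no strict local extremum at these vertices.
Thus Lemma~\ref{strip}(c) applies, and $|v(B_m)-\mu_m|\ge\frac32$ for
$1\le m\le\nu-2$. By \eqref{aff},
\[
 \bigl|w(B_m)-\tfrac12\bigl(w(W_m^+)+w(W_m^-)\bigr)\bigr|\ge1 .
\]
So each of these cells contributes at least $s^2/C$ to $|e|_{1,\Omega}^2$, and
\eqref{nu} gives
\[
 |e|_{1,\Omega}^2\ge\frac{(\nu-2)\,s^2}{C}\ge\frac{\varrho^2}{C\,\omega\,k}.
\]
Finally, $|u-i_h\tilde u|_{1,\Omega}\le C(K+1)h$ by \eqref{ba}. The assertion
follows.
\end{proof}

\begin{theorem}\label{t1}
There are a regular and quasi-uniform family of triangulations $\TT_h$ of the unit
square, $h=1/n$, $n\ge n_0$, and a constant $c_*>0$ with the following property. For
each $h$, there is $u\in C_0^\infty(\Omega)$ with $\|u\|_{2,\Omega}\le1$ such that
every admissible solution of the Poisson problem with $g=-\Delta u$ that has
Property (DMP) satisfies
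\[
 |u-u_h|_{1,\Omega}\ge\frac{c_*}{|\log h|},\qquad
 \|u-u_h\|_{0,\Omega}\ge\frac{c_*}{|\log h|^2}.
\]
\end{theorem}

\begin{proof}
Fix a disc and apply Proposition~\ref{main} to $u_0+\psi$, whose $H^2$ norm is
bounded independently of $h$. Admissibility and Property (DMP) are preserved when
$u$, $g$, and $u_h$ are multiplied by a positive constant, so we may normalize $u$.
The second bound follows from Lemma~\ref{l2}.
\end{proof}

The dependence of the data on $h$ can be removed by a condensation of
singularities.

\begin{theorem}\label{t2}
There are a function $u\in H^2(\Omega)\cap H_0^1(\Omega)$, a regular and
quasi-uniform sequence of triangulations $\TT_{h_j}$ with $h_j\to0$, and a constant
$c_*>0$ such that every admissible solution of the Poisson problem with
$g=-\Delta u\in L^2(\Omega)$ that has Property (DMP) satisfies
\[
 |u-u_{h_j}|_{1,\Omega}\ge\frac1{|\log h_j|^2},\qquad
 \|u-u_{h_j}\|_{0,\Omega}\ge\frac{c_*}{|\log h_j|^4}.
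\]
\end{theorem}

\begin{proof}
Choose disjoint discs $\mathcal D_j\subset\Omega$ with radii $4\varrho_j$. Let
$u^{(j)}\in C_0^\infty(\mathcal D_j)$ be the function $u_0+\psi$ for $\m{D}_j$ and
a mesh parameter $n_j$, and put $u=\sum_{j\ge1}2^{-j}u^{(j)}$. Whatever the $n_j$
are, $|u|_{2,\Omega}\le C_1$ with an absolute constant $C_1$. Choose increasing
numbers $n_j$ so large that Proposition~\ref{main} applies for $\mathcal D_j$ and
$K=2^jC_1$, and that its constant satisfies $c_*2^{-j}\varrho_j\ge1/\log n_j$.
Applying the proposition to $2^ju$ gives the first bound, and Lemma~\ref{l2} gives
the second. The mesh constants do not depend on $j$, because $\omega$ is an
absolute constant.
\end{proof}

\begin{remark}
The functions in Theorem~\ref{t1} satisfy
$\|u\|_{2+\sigma,\Omega}\le C_\sigma h^{-\sigma}$ for $\sigma\ge0$. Hence an estimate
$|u-u_h|_{1,\Omega}\le Ch^\alpha\|u\|_{2+\sigma,\Omega}$ on general meshes is possible
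only for $\alpha\le\sigma$. In particular, the optimal order cannot hold in terms of
any norm $\|u\|_{2+\sigma,\Omega}$ with $\sigma<1$.
\end{remark}

\section{Problems with convection and reaction}\label{s7}

For general coefficients, $g$ need not vanish near the strip, and Property (A2)
takes the place of Property (DMP).

\begin{theorem}\label{t3}
Let $\varepsilon$, $\bb$, and $c$ be as in Sect.~\ref{s1}. Then Theorems~\ref{t1} and
\ref{t2} hold for problem \eqref{pde}, with
$g=-\varepsilon\Delta u+\bb\cdot\nabla u+cu$, for all admissible solutions that have
Property (A2). The numbers $c_*$, $n_0$, and $h_j$ may depend on the coefficients.
\end{theorem}

\begin{proof}
It suffices to extend Proposition~\ref{main}. Dividing the equation by
$\varepsilon$, we may assume $\varepsilon=1$. We may also assume
\begin{equation}\label{ass}
 |u-u_h|_{1,\Omega}\le1/\log n,
\end{equation}
since otherwise there is nothing to prove. Constants in this proof may depend on
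everything except $n$ and the numbers $\gamma_{ij}$.

The entries $a_{ij}$ differ from the entries $a_{ij}^0$ of the Laplacian by $O(h)$.
Write $\gamma_{ij}=\gamma_{ij}^0+\gamma_{ij}^1$ with
$\gamma_{ij}^0=\min\{\gamma_{ij},\max\{a_{ij}^0,0\}\}$. Then
$0\le\gamma_{ij}^1\le Ch$. So $u_h$ solves \eqref{afc} for the Poisson problem with
the numbers $\gamma_{ij}^0$ and the right-hand side
\[
 (-\Delta u,\varphi_i)+(f,\varphi_i)+(F_1,\nabla\varphi_i),
\]
where $f=\bb\cdot\nabla(u-u_h)+c\,(u-u_h)$, and where $F_1$ represents the terms with
$\gamma^1_{ij}$ and satisfies $|F_1|\le Ch|\nabla u_h|$. The gradient of $u$ is
bounded in $\mathcal D$ uniformly in $n$. Thus \eqref{ass} gives, for $z$ in the
band,
\[
 \|f\|_{0,\Omega}\le\frac C{\log n},\qquad
 \|F_1\|_{0,U_r(z)}\le Ch\Bigl(r+\frac1{\log n}\Bigr).
\]
The two new terms therefore contribute $o(h)$ to the bound of Lemma~\ref{loc} and
$o(h)$ to each equation in the band. After division by $s$, these contributions are
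$o(1)$, and Steps 1--4 of the proof of Proposition~\ref{main} remain valid.

For Step 5, let $u_h$ have a strict local extremum at a vertex $x_i$ of type $I$,
$J$, or $E$. Since $\sum_ja_{ij}=(c,\varphi_i)$, equation \eqref{afc} can be written
as
\[
 \sum_{j\ne i}(\gamma_{ij}-a_{ij})(u_i-u_j)=g_i-(c,\varphi_i)\,u_i .
\]
By Property (A2), the coefficients on the left are nonnegative. Their sum is at least
$a_{ii}-(c,\varphi_i)\ge1/C$. On the support of $\varphi_i$, the function
$g=\bb\cdot\nabla u+cu$ is bounded, and $u_i=o(1/h)$ by \eqref{ass} and an inverse
inequality. So the right-hand side is $o(h)$, and $|u_i-u_j|=o(h)$ for some neighbor
$x_j$. For large $n$, this is less than $sL^{-2}$. Hence the hypothesis of
Lemma~\ref{strip}(c) holds, and the proof is completed as before.
\end{proof}

\begin{remark}
Theorem~\ref{t3} covers every solution of the AFC scheme with the BJK limiter, for any
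choice of its parameters, of the MUAS method, and of the SMUAS method. It also covers
any other limiter that satisfies \eqref{gam} and Assumption (A2) of \cite{JK22},
whether or not it is linearity preserving or Lipschitz continuous. A positive order of
convergence for $H^2$ solutions therefore requires either a restriction on the meshes
beyond regularity and quasi-uniformity, or a stabilization that is not of the form
\eqref{afc}, \eqref{gam}.
\end{remark}

\begin{remark}
The theorems concern fixed $\varepsilon$ and $h\to0$, and the shape constants of the
meshes, although independent of $h$, are very large. The results do not decide whether
the logarithms can be removed, i.e., whether convergence itself can fail for all
admissible solutions satisfying the DMP. Nor do they decide whether the same barrier
occurs for a fixed infinitely smooth solution.
\end{remark}

\end{document}
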